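\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\hlie}{\mathfrak{h}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\numberwithin{equation}{subsection}

\begin{document}
\title{Complete reducibility and hemispheres in spherical buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\Delta$ be a thick spherical building. A convex subset of
  $\Delta$ is completely reducible, in the sense of J-P. Serre, if it
  contains an antipode of each of its points. B. Kleiner and B. Leeb
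  have asked whether every other convex subset lies in the ball of
  radius $\pi/2$ about one of its own points. We prove this for all
  convex subcomplexes when $\Delta$ is of classical type, and for all
  convex chamber subcomplexes when $\Delta$ is of type $E_6$, $E_7$ or
  $E_8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a thick spherical building, for instance the building
of a reductive group $G$, and write $d$ for its angular metric. A
subset $C \subset \Delta$ is \emph{convex} if it contains the geodesic
between any two of its points at distance less than $\pi$. Following
J-P. Serre \cite[\S 2.2]{serre}, a convex subcomplex $C$ is
\emph{completely reducible} -- or \emph{cr} -- if each point of $C$
has an antipode in $C$. A subgroup of $G$ is $G$-completely reducible
precisely when the parabolic subgroups containing it form a cr
subcomplex.

G. McNinch \cite{mcninch} studied the convex subcomplex formed by the
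parabolic subgroups $P$ with $\hlie \subset \Lie(P)$, for a Lie
subalgebra $\hlie \subset \Lie(G)$ over an algebraically closed field.
He showed that it is cr if and only if a basis of $\hlie$ has a closed
$G$-orbit. When the orbit is not closed, the instability theory of
G. Kempf \cite{kempf} and G. Rousseau singles out a point of the
subcomplex, and McNinch used this point to prove that the Lie algebra
of a $G$-completely reducible subgroup is $G$-completely reducible.

One would like to know how much of this survives for an arbitrary
convex subcomplex, where there is no orbit to destabilize. The Centre
Conjecture of J. Tits, proved case by case in \cite{mt}, \cite{lrc}
and \cite{rc-centre}, says that if $C$ is not cr then its stabilizer
fixes a point of $C$; see \cite{mw} for another proof when $C$
contains a chamber, and \cite{bmr} for the relation with invariant
theory. B. Kleiner and B. Leeb \cite[Question 1.5]{kl} asked for more.
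Let us call $p \in C$ a \emph{pole} of $C$ if
\begin{equation*}
  d(p,y) \le \pi/2 \quad \text{for all } y \in C.
\end{equation*}
Their question, in the form given in \cite[Question 1.1]{lrc}, is
whether a convex set which is not cr has a pole. If $C$ has a pole,
then the whole isometry group of $C$ has a fixed point
\cite{bl-centers}. The answer is yes when $\dim C \le 1$. For
subcomplexes, C. Ramos-Cuevas \cite{rc-radius} showed that it is yes
in type $A_n$, for chamber subcomplexes in type $D_n$, and for
top-dimensional fixed point sets of type-preserving automorphisms. As
far as we know, the question has remained open for general convex
subcomplexes in types $B_n = C_n$ and $D_n$, and even for chamber
subcomplexes in types $B_n$ and $E_n$.

Our main result is the following.

\begin{theorem}
  \label{theorem:main}
  Let $\Delta$ be a thick irreducible spherical building, and let $C
  \subset \Delta$ be a convex subcomplex which is not cr.
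  \begin{enumerate}
  \item If $\Delta$ is of classical type $A_n$, $B_n = C_n$ or $D_n$,
    then $C$ has a pole.
  \item If $\Delta$ is of simply laced type $A_n$, $D_n$, $E_6$, $E_7$
    or $E_8$, and $C$ contains a chamber, then any point of $C$ at
    maximal distance from the boundary of $C$ is a pole.
  \end{enumerate}
\end{theorem}

The boundary in (2) is the union of the panels which lie in exactly
one chamber of $C$. Part (1) settles the question for the subcomplexes
of every thick irreducible spherical building of rank at least $9$,
and its proof gives a short new proof of the theorem of M\"uhlherr and
Tits \cite{mt}. For reducible buildings, see Remark \ref{rem:joins}.

The theorem yields a criterion for complete reducibility in the spirit
of invariant theory, although no group acts. The inequality below
expresses the semistability, tested on $C$, of a weighted
configuration; cf.\ \cite{klm}.

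\begin{cor}
  \label{cor:numerical}
  Let $C \ne \emptyset$ be a convex subcomplex of a thick irreducible
  spherical building $\Delta$. Suppose that $\Delta$ is of classical
  type, or that $\Delta$ is simply laced and $C$ contains a chamber.
  Then $C$ is cr if and only if there are points $y_1,\dots,y_r \in
  C$, with $y_1$ interior to a maximal simplex of $C$, and numbers
  $m_1,\dots,m_r>0$, such that
  \begin{equation*}
    \sum_i m_i \cos d(x,y_i) \le 0 \quad \text{for all } x \in C.
  \end{equation*}
\end{cor}

The theorem cannot be obtained by applying the method of
\cite{mcninch} to the subgroup or subalgebra which fixes $C$. Take $G
= \Sp_4$ in characteristic different from $2$. Choose a Lagrangian
plane $M$, three distinct lines $\ell_i \subset M$, and two further
Lagrangian planes through each $\ell_i$. These ten subspaces are the
vertices of a tree $C$ of diameter $\pi$, which is convex and is not
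cr. An element $g$ fixing $C$ acts by a scalar on $M$ and on each
$\ell_i^\perp/\ell_i$, so $\pm g$ lies in the unipotent radical of the
stabilizer of $M$. It is then given by a binary quadratic form with
three isotropic lines, whence $g = \pm 1$. In the same way, no
non-zero element of $\Lie(G)$ stabilizes all ten subspaces.

For polar spaces we replace the missing nilpotent element by the
radical, formed in the partially ordered set of vertices of $C$. The
radical turns out to be self-adjoint (Lemma \ref{lem:adjoint}), so
that its last non-zero power behaves like a partially defined
symmetric bilinear form. The main step, Proposition
\ref{prop:weights}, attaches a weighted flag to any such object. Its
proof is modelled on the construction of Harder--Narasimhan
filtrations. The use of a concave function in the other cases is
Kempf's idea. The function we use in type $A_n$ is closely related to
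the weight filtration of \cite{hkkp}, and distances to the boundary
were used for fixed point sets in \cite{rc-radius}.

We have not obtained the result for all types. Type $F_4$, and
subcomplexes of type $E_n$ containing no chamber, are not covered. We
also make no claim about convex subsets which are not subcomplexes.

\section{Preliminaries}

We refer to \cite{ab} and \cite{tits} for standard facts about
buildings and polar spaces. Throughout, $C$ is a convex subcomplex of
a thick spherical building $\Delta$. The empty subcomplex is cr. The
symbol $\subset$ allows equality.

\subsection{The vector building}

Let $V$ be the Euclidean cone over $\Delta$, so that $\Delta$ is the
unit sphere of $V$, and let $X \subset V$ be the cone over $C$. We use
the words apartment, wall, chamber, panel and simplex also for the
corresponding cones. The apartments of $V$ are Euclidean vector
spaces. Any two simplices lie in an apartment, and any two apartments
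are isomorphic by a map fixing their intersection. So for $x,y \in V$
the sum $x+y$, the inner product $\ip{x}{y}$ and the distance $|x-y|$
may be computed in any apartment containing both points. For fixed
$y$, the function $\ip{\cdot}{y}$ is linear on each simplex.

Convexity of $C$ means that $X$ is closed under sums. A non-zero $p
\in X$ represents a pole if and only if $\ip{p}{y} \ge 0$ for all $y
\in X$, and it suffices to check this when $y$ is a vertex of $C$.

\begin{lem}
  \label{lem:kempf}
  Let $f:X \to [0,\infty)$ be non-zero and positively homogeneous of
  degree $1$, and suppose that $f(x+y) \ge f(x)+f(y)$ for all $x,y \in
  X$. If $f|_C$ attains its maximum at $p$, then $p$ is a pole of $C$.
\end{lem}

\begin{proof}
  For $y \in X$ and $s>0$ we have $f(p)\,|p+sy| \ge f(p+sy) \ge
  f(p)>0$. Thus $2s\ip{p}{y} + s^2|y|^2 \ge 0$. Divide by $s$ and let
  $s \to 0$.
\end{proof}

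In both applications of the lemma, $f$ will be continuous on each
closed simplex, and only finitely many functions will occur when the
simplices are identified with the faces of a model chamber. The
maximum is then attained.

\begin{rem}
  \label{rem:joins}
  If $\Delta$ is a join $\Delta_1 * \Delta_2$, then $C = C_1 * C_2$
  with $C_i = C \cap \Delta_i$. If $C$ is not cr, then some $C_i$ is
  not cr, and a pole of $C_i$ is a pole of $C$. So the existence of
  poles in Theorem \ref{theorem:main} extends to joins of the
  buildings named there.
\end{rem}

\subsection{Radicals in modular lattices}

Let $\RR$ be a modular lattice of finite length, with operations $+$
and $\cap$ and least element $0$. We write $[Z,Y]$ for the interval
between $Z$ and $Y$. Recall that $\RR$ is complemented if and only if
its greatest element is a sum of atoms, if and only if $0$ is an
intersection of coatoms; in that case every interval of $\RR$ is
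complemented \cite{birkhoff}.

For $Y \ne 0$ let $\rad Y$ be the intersection of the coatoms of
$[0,Y]$, and put $\rad 0 = 0$. Thus $\rad Y \ne Y$ unless $Y=0$.

\begin{lem}
  \label{lem:radical}
  Let $Y,Y' \in \RR$ and $Z \subset Y$.
  \begin{enumerate}
  \item $[Z,Y]$ is complemented if and only if $\rad Y \subset Z$.
  \item $\rad Z \subset \rad Y$.
  \item $\rad(Y+Y') = \rad Y + \rad Y'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Assertion (1) follows from the facts just recalled. The interval $[Z
  \cap \rad Y,Z]$ is isomorphic to $[\rad Y,Z+\rad Y]$, which is
  complemented; this gives (2). Put $N = \rad Y + \rad Y'$, so that $N
  \subset \rad(Y+Y')$ by (2). The intervals $[N,Y+N] \simeq [Y \cap
  N,Y]$ and $[N,Y'+N]$ are complemented. Hence $Y+Y'$ is a sum of
  atoms of $[N,Y+Y']$, and (3) follows from (1).
\end{proof}

\subsection{Symmetric systems}

Let $\RR$ be as above, with greatest element $U$. Suppose given a
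strictly increasing integer-valued function $\dim$ on $\RR$ such that
\begin{equation*}
  \dim(P+Q)+\dim(P \cap Q) = \dim P + \dim Q.
\end{equation*}
For $P \subset Q$ write $(Q:P) = \dim Q - \dim P$.

By a \emph{symmetric system} in $\RR$ we mean a set $\FF$ of pairs
$(A,B)$, with $B \subset A$ in $\RR$, which has the following two
properties.
\begin{enumerate}
\item[(S1)] If $(A,B) \in \FF$ and $A \subset A'$, then $(A',B') \in
  \FF$ for some $B' \subset B$.
\item[(S2)] If $(A,B),(A',B') \in \FF$, then $B \subset A' \iff B'
  \subset A$.
\end{enumerate}
It is important that $B$ need not be determined by $A$. For $P \in
\RR$, define a function on pairs by
\begin{equation*}
  \nu_P(A,B) = (P \cap B:0) - (P:P \cap A).
\end{equation*}

\begin{prop}
  \label{prop:weights}
  Let $\FF$ be a symmetric system and let $t \ge 1$ be a real number
  such that
  \begin{equation}
    \label{eq:ratio}
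    (U:A) \le t\,(B:0) \quad \text{for all } (A,B) \in \FF.
  \end{equation}
  Then there are a chain $P_1 \subset \dots \subset P_r$ in $\RR$ and
  real numbers $a_i \ge 0$ with $\sum_i a_i \le t-1$, such that $\nu_U
  + \sum_i a_i\nu_{P_i} \ge 0$ on $\FF$.
\end{prop}

\begin{proof}
  We use induction on the length of $\RR$. If $\nu_U \ge 0$ on $\FF$,
  take $r=0$. Otherwise we may decrease $t$, keeping $t>1$, until
  equality holds in \eqref{eq:ratio} for some pair with $A \ne U$.

  \emph{Step 1.} Call a pair $(A_0,B_0)$ with $B_0 \subset A_0$, not
  necessarily in $\FF$, \emph{tight} if for all $(A,B) \in \FF$ we
  have
  \begin{enumerate}
  \item[(T1)] $B \subset A_0 \iff B_0 \subset A$, and
  \item[(T2)] $(B:B \cap A_0) \ge t\,(A+B_0:A)$.
  \end{enumerate}
  The pair $(U,0)$ is tight. Choose a tight pair with $A_0$ minimal
  and, subject to this, with $B_0$ maximal. Let $\FF_0$ be the set of
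  $(A,B) \in \FF$ with $B_0 \subset A$. We claim that
  \begin{equation}
    \label{eq:saturated}
    B_0 = A_0 \cap \bigcap_{(A,B) \in \FF_0} A.
  \end{equation}
  Write $\widehat B \supset B_0$ for the right hand side. For any
  $(A,B) \in \FF$, property (S1) shows that $A+B_0$ is the first
  member of a pair in $\FF_0$. Hence $A+\widehat B = A+B_0$. It
  follows that $(A_0,\widehat B)$ is tight, so $\widehat B = B_0$.

  \emph{Step 2.} In the lattice $\RR' = [B_0,A_0]$ consider
  \begin{equation*}
    \FF' = \{(A \cap A_0,\ B+B_0) \mid (A,B) \in \FF_0\}.
  \end{equation*}
  By (T1) we have $B+B_0 \subset A \cap A_0$ for $(A,B) \in \FF_0$,
  and (S2) for $\FF'$ follows from (S2) for $\FF$. If $A \cap A_0
  \subset A' \subset A_0$, then $(A+A') \cap A_0 = A'$ by modularity;
  this gives (S1). Thus $\FF'$ is a symmetric system in $\RR'$.

  Let $(A,B)$ be any pair in $\FF$. By (S1) there is a pair
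  $(A+B_0,B') \in \FF_0$ with $B' \subset B$, and $B' \subset A_0$ by
  (T1). So there is a pair $(A^*,B^*) \in \FF'$ with
  \begin{equation}
    \label{eq:star}
    A^* = (A+B_0) \cap A_0, \qquad B^* \subset (B \cap A_0)+B_0.
  \end{equation}

  \emph{Step 3.} For $(A_1,B_1) \in \FF'$ put $e(A_1,B_1) = (A_0:A_1)
  - t\,(B_1:B_0)$. Clearly $e \le 0$ when $A_1 = A_0$. We claim that
  \begin{equation}
    \label{eq:strict}
    e(A_1,B_1) < 0 \quad \text{whenever } A_1 \ne A_0.
  \end{equation}
  If not, the maximum of $e$ on $\FF'$ is attained at a pair
  $(A_1,B_1)$ with $A_1 \ne A_0$. We show that this pair is tight,
  contrary to the choice of $A_0$.

  Let $(A,B) \in \FF$ and take $(A^*,B^*)$ as in \eqref{eq:star}. By
  (S1) there is a pair $(A_1+B^*,B_2) \in \FF'$ with $B_2 \subset
  B_1$. Applying (S2) to this pair and $(A^*,B^*)$, we find $B_2
  \subset A^*$. Since $e(A_1+B^*,B_2) \le e(A_1,B_1)$, we get
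  \begin{equation*}
    (A_1+B^*:A_1) \ge t\,(B_1:B_2) \ge t\,(B_1:B_1 \cap A^*)
    = t\,(A+B_1:A+B_0).
  \end{equation*}
  Now $A_1+B^* \subset A_1+(B \cap A_0)$, so the left hand side is at
  most $(B \cap A_0:B \cap A_1)$. Adding (T2) for $(A_0,B_0)$ gives
  \begin{equation*}
    (B:B \cap A_1) \ge t\,(A+B_1:A).
  \end{equation*}
  This is (T2) for $(A_1,B_1)$, and it shows that $B \subset A_1$
  implies $B_1 \subset A$. Conversely, suppose $B_1 \subset A$. Then
  $(A,B) \in \FF_0$, and (S2) for the pairs $(A_1,B_1)$ and $(A \cap
  A_0,B+B_0)$ of $\FF'$ gives $B \subset A_1$. Thus (T1) holds too,
  and \eqref{eq:strict} is proved.

  \emph{Step 4.} We have $\RR' \ne \RR$. Indeed, otherwise $\FF' =
  \FF$, and \eqref{eq:strict} contradicts the choice of $t$. Since $e
  \le 0$ on $\FF'$, the induction hypothesis applies to $\FF'$ with
  the same $t$. Write $\nu'_P$ for the functions attached to $\RR'$.
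  We obtain a chain $(P_i)$ in $\RR'$ and numbers $a_i \ge 0$ with
  $\nu'_{A_0} + \sum_i a_i\nu'_{P_i} \ge 0$ on $\FF'$. As $\nu'_{B_0}
  = 0$, we may add $B_0$ to the chain and suppose that $\sum_i a_i =
  t-1$. We show that these data work for $\FF$.

  Fix $(A,B) \in \FF$ and take $(A^*,B^*)$ as in \eqref{eq:star}.
  Below, $\nu$ is evaluated at $(A,B)$ and $\nu'$ at $(A^*,B^*)$. For
  $P \in \RR'$ we have $P \cap B^* \subset (P \cap B)+B_0$ and $P \cap
  A^* = P \cap (A+B_0)$. Therefore
  \begin{equation*}
    \nu'_P \le (P \cap B:B_0 \cap B) - (A+P:A+B_0) = \nu_P - \nu_{B_0}.
  \end{equation*}
  Summing with the weights $1$ and $a_i$ gives $\nu_{A_0} + \sum_i
  a_i\nu_{P_i} \ge t\,\nu_{B_0}$. Hence
  \begin{align*}
    \nu_U + \sum_i a_i\nu_{P_i}
    &\ge \nu_U - \nu_{A_0} + t\,\nu_{B_0} \\
    &= \bigl[(B:B \cap A_0) - t\,(A+B_0:A)\bigr] \\
    &\qquad + \bigl[t\,(B \cap B_0:0) - (U:A+A_0)\bigr].
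  \end{align*}
  The first bracket is non-negative by (T2).

  For the second, use (S1) to find $(A+A_0,B') \in \FF$ with $B'
  \subset B$. Then $B' \subset A_0$ by (T1). If $(A'',B'') \in \FF_0$,
  then $B'' \subset A_0 \subset A+A_0$, so $B' \subset A''$ by (S2).
  By \eqref{eq:saturated} we conclude that $B' \subset B \cap B_0$.
  Now \eqref{eq:ratio}, applied to $(A+A_0,B')$, shows that the second
  bracket is non-negative as well.
\end{proof}

\subsection{Polar spaces}
\label{sub:polar}

Suppose that $\Delta$ has type $B_n = C_n$ or $D_n$. In the first case
$\Delta$ is the flag complex of a non-degenerate polar space of rank
$n$; in the second case such a flag complex is a subdivision of
$\Delta$ \cite[Chapter 7]{tits}. In both cases we regard $C$ as a
subcomplex of the flag complex. Its vertices are thus non-zero
singular subspaces. We write $\dim$ for the projective dimension plus
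one, $0$ for the empty subspace, and $Y \perp Z$ when $Y$ and $Z$ span
a singular subspace, denoted $Y+Z$.

An apartment of $V$ has an orthonormal basis $e_1,\dots,e_n$, and its
singular subspaces $Y$ correspond to the subsets of $\{\pm
e_1,\dots,\pm e_n\}$ containing no pair of opposite vectors. Let $e_Y$
be the sum of the subset corresponding to $Y$. Computing in a common
apartment, one finds
\begin{equation}
  \label{eq:pairing}
  \ip{e_P}{e_Y} = \dim(P \cap Y) - (P:P \cap Y^\perp).
\end{equation}
Moreover, $Y$ and $Z$ are antipodal vertices if and only if $Y \cap
Z^\perp = Z \cap Y^\perp = 0$.

Let $\LL$ consist of $0$ and the vertices of $C$. For $Y,Z \in \LL$
and small $\varepsilon>0$, the point $e_Y+\varepsilon e_Z \in X$ is
interior to the simplex given by the flag
\begin{equation*}
  Y \cap Z \ \subset\ Y \cap Z^\perp \ \subset\ Y \ \subset\
  Y+(Z \cap Y^\perp).
\end{equation*}
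Hence $\LL$ contains $Y \cap Z$ and $Y \cap Z^\perp$, and it contains
$Y+Z$ whenever $Y \perp Z$. From now on, intervals are formed in
$\LL$. Each $[0,Y]$ is a sublattice of the lattice of subspaces of the
projective space $Y$, so it is modular, and $\rad Y \in \LL$ is
defined.

For $Y,Z \in \LL$, the maps $A \mapsto Z \cap A^\perp$ and $B \mapsto
Y \cap B^\perp$ are mutually inverse order-reversing bijections
\begin{equation}
  \label{eq:duality}
  [Y \cap Z^\perp,\,Y] \ \longleftrightarrow\ [Z \cap Y^\perp,\,Z].
\end{equation}
Indeed, both maps preserve $\LL$. One checks that their composite
fixes $A$ in an apartment containing $Z$ and the flag $A \subset Y$,
and similarly for $B$.

\begin{lem}
  \label{lem:adjoint}
  For $Y,Z \in \LL$ and $i,j \ge 0$, whether $\rad^i Y \perp \rad^j Z$
  holds depends only on $Y$, $Z$ and $i+j$.
\end{lem}

\begin{proof}
  It is enough to show that $\rad Y \perp Z$ if and only if $Y \perp
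  \rad Z$. By Lemma \ref{lem:radical}(1), the first condition says
  that the left interval in \eqref{eq:duality} is complemented, and
  the second says the same of the right interval. These two lattices
  are dual to each other.
\end{proof}

\begin{lem}
  \label{lem:semisimple}
  Suppose that $\rad Y = 0$ for all $Y \in \LL$, and that no non-zero
  member of $\LL$ is perpendicular to every member of $\LL$. Then $C$
  is cr.
\end{lem}

\begin{proof}
  Let $U_1 \subset \dots \subset U_r = U$ be a flag in $\LL$. Choose
  $Y \in \LL$ with $P = U \cap Y^\perp$ minimal. Replacing $Y$ by
  $Y+P$ does not change $P$, so we may suppose that $P \subset Y$.

  Assume $P \ne 0$. Each member of $\LL$ is a sum of atoms, so some
  atom $Z \in \LL$ is not perpendicular to $P$. By \eqref{eq:duality},
  $Y \cap Z^\perp$ is a coatom of $[0,Y]$, and thus $Y = P+(Y \cap
  Z^\perp)$. Put $Y' = Z+(Y \cap Z^\perp)$. Then $U \cap Y'^\perp$ is
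  perpendicular to $P$ and to $Y \cap Z^\perp$, hence to $Y$. It
  therefore lies in $P \cap Z^\perp \ne P$, contrary to minimality. So
  $P=0$.

  Replace $Y$ by a complement of $Y \cap U^\perp$ in $[0,Y]$; then $Y$
  is antipodal to $U$. Choose complements $U_1' \supset \dots \supset
  U_r'$ of the $U_i$ in $[0,U]$. By \eqref{eq:duality}, the subspaces
  $Y \cap U_i'^\perp$ form a flag in $\LL$ opposite to the given one.
\end{proof}

\subsection{The distance to the boundary}
\label{sub:boundary}

Suppose now that $\Delta$ is simply laced, and that $C$ contains a
chamber and is not cr. Then $C$ is a union of chambers, and it
contains no apartment \cite[Theorem 1.1]{bl-like}. We view the roots
of an apartment as vectors of length $\sqrt 2$, so that the inner
product of two non-proportional roots is $0$ or $\pm 1$.

A \emph{flat} is a set $K = X \cap E$ which contains a chamber, where
$E$ is an apartment. It is a proper convex cone in $E$ bounded by
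walls. Let $\Psi_K$ be the set of roots of $E$ which are inward
normals to the facets of $K$. Any two simplices of $X$ lie in a flat,
and hence in a flat which is maximal for inclusion. Let $\partial X$
be the union of the closed panels which lie in exactly one chamber of
$X$.

We shall use the following standard consequence of \cite[Theorem
5.73]{ab}: if a chamber $c$ has a panel on the boundary wall of a
half-apartment $H$, then $H \cup c$ lies in an apartment.

\begin{lem}
  \label{lem:frontier}
  The frontier in $E$ of a maximal flat $K = X \cap E$ is $K \cap
  \partial X$.
\end{lem}

\begin{proof}
  Suppose that a panel on a facet of $K$ lies in a chamber $c$ of $X$
  with $c \not\subset K$. Let $H \supset K$ be the half of $E$
  determined by that facet. An apartment containing $H \cup c$ gives a
  larger flat, which is impossible. So the frontier of $K$ lies in
  $\partial X$.

  Conversely, let $x$ be interior to $K$, and let $\sigma$ be a panel
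  of $X$ containing $x$. The chambers of $K$ containing $x$ form an
  apartment of the residue at $x$. This apartment has a panel which is
  opposite to $\sigma$ in the residue. Its two chambers in $K$ project
  to distinct chambers on $\sigma$, and these lie in $X$ by convexity.
  Hence $x \notin \partial X$.
\end{proof}

For $x \in X$ put $f(x) = \dist(x,\partial X)$. If $K$ is a maximal
flat containing $x$, let
\begin{equation*}
  f_K(x) = \min_{\delta \in \Psi_K} \ip{\delta}{x}/\sqrt 2
\end{equation*}
be the distance from $x$ to the frontier of $K$. By the lemma, $f_K(x)
\ge f(x)$. The distances from $x$ to the panels of $V$ take only
finitely many values, so $f(x) = |x-b|$ for some $b \in \partial X$.
Equality therefore holds for at least one $K$, namely any maximal flat
containing $x$ and $b$.

\begin{prop}
  \label{prop:distance}
  We have $f_K(x) = f(x)$ for every maximal flat $K$ containing $x$.
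\end{prop}

\begin{proof}
  If $f(x)=0$, this is Lemma \ref{lem:frontier}. So let $r = f(x)>0$.
  Each maximal flat through $x$ contains the ball of radius $r$ about
  $x$ in its apartment. We say that a flat contains a direction $\eta$
  at $x$ if it contains a segment issuing from $x$ in that direction.

  Call $\eta$ \emph{critical} if some maximal flat containing $\eta$
  has a facet at distance $r$ from $x$ with outward unit normal
  $\eta$. Critical directions exist at $x$, by the remarks above. The
  \emph{complexity} of $\eta$ is the number of walls, in an apartment
  containing $\eta$, which cross the open segment from $x$ to
  $x+r\eta$ transversally; it does not depend on the apartment. We
  prove the following for all $x$ and all critical $\eta$ at $x$, by
  induction on the complexity $m$ of $\eta$.
  \begin{enumerate}
  \item[(a)] Every maximal flat containing $\eta$ has a facet at
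    distance $r$ from $x$ with outward unit normal $\eta$.
  \item[(b)] $f_K(x) = r$ for every maximal flat $K$ containing $x$.
  \end{enumerate}

  For (a), form the segment from $x$ to $b = x+r\eta \in \partial X$
  in a flat showing $\eta$ to be critical. Let $x'$ be its first
  crossing with a wall, or $x'=b$ if $m=0$. Then $f(x') = r-|x-x'|$.
  If $m>0$, the direction from $x'$ to $b$ is critical of smaller
  complexity. Now let $K$ be any maximal flat containing $\eta$. Being
  a subcomplex, $K$ contains $[x,x']$. By induction, or by Lemma
  \ref{lem:frontier} if $m=0$, we have $f_K(x') = r-|x-x'|$. In the
  apartment of $K$, the closed ball of this radius about $x'$ thus
  meets a facet of $K$. It lies in the ball of radius $r$ about $x$,
  and meets the boundary of that ball only at $x+r\eta$. The facet is
  therefore tangent to the larger ball at this point, which proves
  (a).

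  Any $y \in X$ lies in a maximal flat containing $\eta$. So (a)
  yields
  \begin{equation}
    \label{eq:support}
    |x-y|\cos\angle_x(\eta,y) \le r \quad \text{for all } y \in X,\
    y \ne x.
  \end{equation}
  Both (a) and \eqref{eq:support} are now available for all critical
  directions of complexity $m$.

  For (b), let $K$ be a maximal flat containing $x$. Take a minimal
  gallery $c_0,\dots,c_l$ from a chamber of $K$ containing $x$ to a
  chamber of $X$ containing $\eta$. All the $c_j$ lie in $X$ and
  contain $x$. We define maximal flats $K_j = X \cap E_j$ containing
  $c_j$, starting with $K_0=K$. If $c_{j+1} \subset K_j$, put $K_{j+1}
  = K_j$. Otherwise let $H_j$ be the half of $E_j$ which contains
  $c_j$ and is bounded by the wall of the panel $c_j \cap c_{j+1}$;
  this wall contains $x$. Since $H_j \cup c_{j+1}$ lies in an
  apartment, we may choose $K_{j+1}$ to contain $K_j \cap H_j$ and
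  $c_{j+1}$.

  The flat $K_l$ contains $\eta$. In view of (a), it suffices to show
  that if $K_{j+1}$ contains a critical direction $\xi$ at $x$ of
  complexity $m$, then so does $K_j$. We may suppose $K_{j+1} \ne
  K_j$. Identify $E_{j+1}$ with $E_j$ by an isomorphism fixing their
  intersection. Write $H_j = \{\ip{\alpha}{\cdot} \ge 0\}$ for a root
  $\alpha$. By (a), we have $\xi = -\beta/\sqrt 2$ for a root $\beta$
  with $\ip{\beta}{x} = \sqrt 2\,r$.

  If $\ip{\alpha}{\beta} \le 0$, then $\xi$ points into $K_j \cap H_j$
  and we are done. Otherwise $\ip{\alpha}{\beta} = 1$, since
  $\ip{\alpha}{x}=0$ excludes $\beta=\alpha$. Let $\beta' =
  \beta-\alpha$ be the reflection of $\beta$ in the wall of $\alpha$,
  and put $\zeta = \beta+\beta'$. Then
  \begin{equation*}
    \ip{\alpha}{\zeta} = 0, \qquad \ip{\beta}{\zeta} = 3, \qquad
    \ip{\delta}{\zeta} \le 2 \ \text{ for all roots }
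    \delta \ne \beta,\beta'.
  \end{equation*}
  Suppose that neither $\beta$ nor $\beta'$ lies in $\Psi_{K_j}$.
  Since $\ip{\delta}{x} \ge \sqrt 2\,r$ for all $\delta \in
  \Psi_{K_j}$, the point $y = x - r\zeta/\sqrt 2$ of $E_j$ then lies
  in $K_j$. The segment $[x,y]$ lies in $K_j \cap H_j \subset
  K_{j+1}$, so
  \begin{equation*}
    |x-y|\cos\angle_x(\xi,y) = r\ip{\beta}{\zeta}/2 = 3r/2.
  \end{equation*}
  This contradicts \eqref{eq:support} for $\xi$. Hence $\beta$ or
  $\beta'$ lies in $\Psi_{K_j}$. The reflection in $\alpha$ fixes $x$
  and permutes the walls, so in either case the outward normal of the
  corresponding facet is a critical direction of complexity $m$ in
  $K_j$.
\end{proof}

\section{Proof of the main theorem}

Recall that $C$ is a convex subcomplex of $\Delta$ which is not cr,
and that $X$ is the cone over $C$.

\begin{proof}[Proof of part (1) of Theorem \ref{theorem:main}]
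  Suppose first that $\Delta$ has type $B_n = C_n$ or $D_n$, and use
  the notation of \S\ref{sub:polar}.

  If $\rad Y = 0$ for all $Y \in \LL$, then by Lemma
  \ref{lem:semisimple} some non-zero $P \in \LL$ is perpendicular to
  all members of $\LL$. By \eqref{eq:pairing}, the vertex $P$ is a
  pole.

  Otherwise let $k \ge 1$ be the largest integer such that $\rad^k$
  does not vanish identically on $\LL$, and write $b = \rad^k$. Since
  $\rad^{2k} = 0$, Lemma \ref{lem:adjoint} shows for all $Y,Z \in \LL$
  that
  \begin{equation*}
    (*) \qquad b(Y) \perp b(Z), \qquad \text{and} \qquad
    b(Y) \perp Z \iff Y \perp b(Z).
  \end{equation*}
  Thus $U = \sum_{Y \in \LL} b(Y)$ is a non-zero singular subspace.
  Finitely many terms suffice to span it, so $U \in \LL$. In the
  modular lattice $\RR = [0,U]$, consider
  \begin{equation*}
    \FF = \{(U \cap Y^\perp,\ b(Y)) \mid Y \in \LL\}.
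  \end{equation*}

  We check that $\FF$ is a symmetric system. We have $b(Y) \subset U
  \cap Y \subset U \cap Y^\perp$, and (S2) is the second assertion of
  $(*)$. For (S1), let $U \cap Y^\perp \subset A'$ in $\RR$ and put
  $Y' = Y \cap A'^\perp \in \LL$. Then $U \cap Y'^\perp = A'$ by
  \eqref{eq:duality}, and $b(Y') \subset b(Y)$ by Lemma
  \ref{lem:radical}(2).

  If $b(Y)=0$, then $(*)$ shows that $Y \perp U$, so that $U \cap
  Y^\perp = U$. Hence \eqref{eq:ratio} holds with $t = \dim U$. Let
  $P_i$ and $a_i$ be given by Proposition \ref{prop:weights}. The
  $P_i$ form a flag with $U$, so
  \begin{equation*}
    p = e_U + \sum_i a_i\,e_{P_i}
  \end{equation*}
  is a non-zero point of a simplex of $X$. Let $Y \in \LL$, and let
  $(A,B)$ be the corresponding pair. Since $B \subset Y$, formula
  \eqref{eq:pairing} gives $\ip{e_P}{e_Y} \ge \nu_P(A,B)$ for every $P
  \in \RR$. Therefore
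  \begin{equation*}
    \ip{p}{e_Y} \ \ge\ \nu_U(A,B) + \sum_i a_i\,\nu_{P_i}(A,B) \ \ge\ 0,
  \end{equation*}
  and $p$ represents a pole.

  For completeness we include a proof in type $A_n$, where the result
  is due to Ramos-Cuevas \cite{rc-radius}. The vertices of $C$,
  together with $0$ and the whole projective space $T$, form a
  sublattice $\LL$ of the lattice of subspaces. It is not complemented
  because $C$ is not cr, so $\rad T \ne 0$. The points of $X$ are the
  decreasing left-continuous real filtrations $(x_s)$ of $T$ by
  members of $\LL$, taken up to translation of the index. Their sum is
  given by $(x+y)_s = \sum_a x_a \cap y_{s-a}$. Put
  \begin{equation*}
    f(x) = \max\{u \ge 0 \mid \rad x_s \subset x_{s+u}
    \text{ for all } s\}.
  \end{equation*}
  This is finite since $\rad T \ne 0$, and on each simplex it is a
  minimum of differences of the jumps of $x$. It is positive on the
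  filtration by the powers $\rad^i T$. By Lemma \ref{lem:radical},
  \begin{equation*}
    \rad\bigl((x+y)_s\bigr) = \sum_a \rad(x_a \cap y_{s-a})
    \subset \sum_a x_{a+f(x)} \cap y_{s-a+f(y)}.
  \end{equation*}
  So $f(x+y) \ge f(x)+f(y)$, and Lemma \ref{lem:kempf} provides a
  pole.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{theorem:main}]
  Let $f = \dist(\cdot,\partial X)$ as in \S\ref{sub:boundary}. Any
  two points $x,y \in X$ lie in a maximal flat $K$. By Proposition
  \ref{prop:distance}, the restriction of $f$ to $K$ is the minimum of
  the linear forms $\ip{\delta}{\cdot}/\sqrt 2$ for $\delta \in
  \Psi_K$. It follows that $f(x+y) \ge f(x)+f(y)$, that $f$ is
  non-zero, and that $f|_C$ attains its maximum. For $x \in C$, the
  number $f(x)$ is the sine of the angular distance from $x$ to the
  boundary of $C$, a distance which is at most $\pi/2$. The result now
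  follows from Lemma \ref{lem:kempf}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:numerical}]
  If $C$ is cr, take $y_1$ interior to a maximal simplex, let $y_2 \in
  C$ be an antipode of $y_1$, and put $m_1=m_2=1$. The inequality
  holds because $d(x,y_1)+d(x,y_2) \ge \pi$.

  Conversely, suppose that the $y_i$ and $m_i$ exist and that $C$ is
  not cr. By Theorem \ref{theorem:main}, $C$ has a pole $p$. Taking
  $x=p$ in the inequality shows that $\ip{p}{y_1}=0$. Let $\sigma$ be
  the maximal simplex of $X$ having $y_1$ in its interior. The linear
  function $\ip{p}{\cdot}$ is non-negative on $\sigma$ and vanishes at
  an interior point, so it vanishes on $\sigma$. For small
  $\varepsilon>0$, the point $y_1+\varepsilon p \in X$ is interior to
  a simplex having $\sigma$ as a face, so it lies in $\sigma$ by
  maximality. But $\ip{p}{y_1+\varepsilon p} = \varepsilon \ne 0$, a
  contradiction.
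\end{proof}

\end{document}
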